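\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kb}{\bar{k}}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
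\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{Tori and spherical homogeneous spaces for which\\ every Galois-stable fan descends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huruguen proved that a Galois-stable fan comes from a toric variety over the base field exactly when the Galois orbit of each of its cones is quasi-projective, and likewise for colored fans and spherical embeddings. We determine all the cases in which this condition can be dropped. For a torus over any field, this happens if and only if the Galois group of its splitting field either is cyclic of order $3$, $4$ or $6$ and acts freely on nonzero cocharacters, or acts on the rational cocharacters as a direct product of groups having a reflection subgroup of index at most $2$. For a spherical homogeneous space over a perfect field, one more condition appears, which involves the colors. In characteristic $0$ it is read off the spherical roots of type $\mathsf A$. In all other cases we construct a complete embedding with Galois-stable fan which does not descend. It can be taken smooth for tori and in characteristic $0$.
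\end{abstract}

\section*{Introduction}

Toric varieties under a split torus correspond to fans. Let $T$ be a torus over a field $k$, with minimal splitting field $K$, and let $\Gamma=\Gal(K|k)$. Huruguen (\cite[Theorem 1.22]{Hu}) showed that a toric variety under $T_K$ has a $k$-form if and only if $(i)$ its fan is $\Gamma$-stable, and $(ii)$ the conjugates of each cone generate a quasi-projective fan. He observed that $(i)$ implies $(ii)$ if $\dim T=2$ or $[K:k]=2$, a result also due to Elizondo, Lima-Filho, Sottile and Teitler (\cite{ELST}). He also gave one example, with $\dim T=[K:k]=3$, where it does not. For spherical embeddings over a perfect field he obtained the same criterion, six situations in which $(i)$ implies $(ii)$, and a counterexample under $SU(2,1)$.

Wedhorn (\cite{We}) later avoided condition $(ii)$ by allowing algebraic spaces. For varieties, conditions of this kind remain in the descent theorems of Borovoi and Gagliardi (\cite{BG}), Moser-Jauslin and Terpereau (\cite{MT}) and Martinez-Nunez (\cite{MN}). Gagliardi (\cite{Ga}) gave a combinatorial test, in characteristic $0$, for any $n$ points of a spherical variety to lie in an affine open subset. All these criteria apply to one fan at a time. Here we find all the tori and spherical homogeneous spaces whose embeddings are classified by Galois-stable fans alone.

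The first part of the paper deals with tori. Let $V$ be the rational cocharacter space of $T_K$. We call $\Gamma$ \emph{cyclotomic} if it is cyclic of order $3$, $4$ or $6$ and acts freely on $V\setminus\{0\}$. We call it \emph{nearly Weyl} if $V=\bigoplus V_i$ and $\Gamma=\prod\Gamma_i$, where the reflections of each $\Gamma_i\subseteq GL(V_i)$ generate a subgroup of index at most $2$. Theorem \ref{toric} states that \emph{$(i)$ implies $(ii)$ for all fans if and only if $\Gamma$ is cyclotomic or nearly Weyl}, and that every other torus has a smooth complete counterexample. For instance, if $L|k$ is separable of degree $n$, condition $(ii)$ is superfluous for $R_{L|k}(\mathbb G_m)$ exactly when $\Gamma$ is $S_n$ or $S_{n/2}\wr S_2$.

The second part deals with a spherical homogeneous space over a perfect field, which is the setting of \cite{Hu}. Theorem \ref{spherical} states that $(i)$ always implies $(ii)$ if and only if the Galois group acts through a cyclotomic or nearly Weyl group and finitely many explicit cones lie in the valuation cone. In characteristic $0$, Theorem \ref{zero} expresses the last condition through the spherical roots $\alpha_1+\dots+\alpha_n$ of type $\mathsf A_n$, and provides smooth complete counterexamples. We do not prove these two refinements in positive characteristic. As an application, in characteristic $0$ the equivariant embeddings of an absolutely simple group are classified by Galois-stable colored fans if and only if the group is not of type ${}^3\mathsf D_4$.

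\section{Descent of toric varieties over an arbitrary field}

Let $T$ be a torus over a field $k$, with minimal splitting field $K$. Let $N$ be the cocharacter lattice of $T_K$ and $V=N\otimes\Q$. We view $\Gamma=\Gal(K|k)$ as a subgroup of $GL(N)$, and identify $V$ with its dual by a $\Gamma$-invariant scalar product. We write $\Int$ for the relative interior, $V^\si$ for the fixed space of $\si$, and $\Gamma_v$ for the stabilizer of $v$. A reflection is an element whose fixed space is a hyperplane. The combinatorial results of Sections \ref{centers} to \ref{negative} hold for any finite subgroup $\Gamma$ of $GL(N)$, and will be used again in Section \ref{sph}.

\subsection{Recollections, and centers of cones}\label{centers}

A $k$-form of a toric variety $X$ under $T_K$ is a $T$-variety $Y$ over $k$ with $Y_K\simeq X$ as $T_K$-varieties.

\begin{thm}[{\cite[Theorem 1.22]{Hu}}]\label{hur}
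The toric variety under $T_K$ with fan $\cE$ has a $k$-form if and only if:
\begin{enumerate}[(i)]
\item $\cE$ is $\Gamma$-stable;
\item for each $\cC\in\cE$, the fan of all faces of the cones $\si\cC$, $\si\in\Gamma$, is quasi-projective.
\end{enumerate}
Its $k$-forms then correspond bijectively to the principal homogeneous spaces under $T$.
\end{thm}

\begin{question}\label{q}
For which tori does $(i)$ imply $(ii)$?
\end{question}

We first restate $(ii)$ in a way that leaves room for colors.

\begin{defi}
A \emph{configuration} is a finite subset $A$ of a $\Gamma$-set $\cA$ endowed with an equivariant map $\rho:\cA\to V$. A \emph{center} of $A$ is a vector $l\in V$ such that, for all $a\in A$ and $\si\in\Gamma$,
$$(l,\rho(a))\geqslant (l,\si\rho(a)),\quad\text{with equality if and only if }\si a\in A.$$
Let $s\in\Gamma$ be an involution. We say that $A$ is \emph{$s$-separated} if, whenever a combination $\sum_{a\in A}\lambda_a\rho(a)$ with $\lambda_a\geqslant0$ is fixed by $s$, one has $sa\in A$ for every $a$ with $\lambda_a>0$.
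\end{defi}

Thus $\rho(A)$ lies in the Dirichlet--Voronoi cell of any center of $A$.

\begin{lemma}\label{average}
A configuration $A$ has a center if and only if there are vectors $(l_\si)_{\si\in\Gamma}$ such that $(l_\si,\rho(a))\geqslant(l_\tau,\rho(a))$ for all $\si,\tau\in\Gamma$ and $a\in\si A$, with equality if and only if $a\in\tau A$.
\end{lemma}
\begin{proof}
Given a center $l$, take $l_\si=\si l$. Conversely, put $l=\sum_\tau\tau^{-1}l_\tau$. For $a\in A$,
$$(l,\si\rho(a))=\sum_\tau(l_{\tau\si^{-1}},\rho(\tau a))\leqslant\sum_\tau(l_\tau,\rho(\tau a))=(l,\rho(a)),$$
and each term gives an equality exactly when $\si a\in A$.
\end{proof}

Let $\cC$ be a cone of a $\Gamma$-stable fan, and let $A\subseteq\cA=N$ consist of the primitive generators of its rays. The condition of Lemma \ref{average} is then the usual convexity criterion for quasi-projectivity, which is also the toric case of Proposition \ref{qp}. Hence \emph{$(ii)$ holds for $\cC$ if and only if $A$ has a center}.

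\begin{lemma}\label{farkas}
A configuration $A$ is $s$-separated if and only if there is $m\in V$ with $sm=-m$ such that $(m,\rho(a))\geqslant0$ for all $a\in A$, with equality if and only if $sa\in A$. This holds if $A$ has a center.
\end{lemma}
\begin{proof}
Such an $m$ is orthogonal to $V^s$, so its existence implies that $A$ is $s$-separated. Conversely, let $Q\subseteq\ker(1+s)$ be the cone spanned by the $(1-s)\rho(a)$. Choose $m\in\ker(1+s)$ nonnegative on $Q$, and vanishing on $Q$ only along $Q\cap-Q$. Then $(m,\rho(a))=0$ if and only if $a$ occurs in an $s$-fixed nonnegative combination. This implies $sa\in A$ by assumption. It follows from $sa\in A$ because $\rho(a)+\rho(sa)$ is fixed. Finally, if $l$ is a center, take $m=l-sl$.
\end{proof}

\subsection{Two classes of groups}\label{positive}

\begin{defi}
The group $\Gamma$ is \emph{cyclotomic} if it is cyclic of order $3$, $4$ or $6$ and acts freely on $V\setminus\{0\}$. It is \emph{nearly Weyl} if there are decompositions $V=\bigoplus V_i$ and $\Gamma=\prod\Gamma_i$, with $\Gamma_i\subseteq GL(V_i)$, such that the reflections of each $\Gamma_i$ generate a subgroup of index at most $2$.
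\end{defi}

\begin{prop}\label{cyclo}
Let $\Gamma$ be cyclotomic and let $\cC$ be a cone of a $\Gamma$-stable fan. There is a linear form $l$ such that $l(x)\geqslant l(\si x)$ for all $x\in\cC$ and $\si\in\Gamma$, with equality if and only if $\si x\in\cC$.
\end{prop}
\begin{proof}
Let $n=|\Gamma|$. A generator $\zeta$ makes $V$ a vector space over the quadratic field $\Q(e^{2\pi i/n})$, with $\zeta$ acting as $e^{2\pi i/n}$. Choose a linear form $m$, nonnegative on $\cC$ and nonpositive on $\zeta^{-1}\cC$, whose kernel meets each of these cones along their common face. Put $l=m\circ(1-\zeta)^{-1}$. Then
$$l(x-\zeta x)=m(x),\qquad l(x-\zeta^{-1}x)=-m(\zeta^{-1}x),$$
which settles the cases $\si=\zeta^{\pm1}$.

Let $1<j<n-1$ and $x\in\cC\setminus\{0\}$. We claim that $\zeta^jx\notin\cC$. This is clear if $\zeta^j=-1$. Otherwise $n=6$, and by symmetry we may assume $j=2$. If $\zeta^2x\in\cC$, then $x+\zeta^2x=\zeta x$ lies in the face $\cC\cap\zeta\cC$ of $\cC$, and hence so does $x$. Thus $-\zeta^2x=\zeta^{-1}x\in\cC$, contradicting strict convexity.

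By the claim for $j=2$, the vectors $\zeta x$ and $\zeta^{-1}x$ are not both in $\cC$. Since $1-\zeta^j$ is a combination of $1-\zeta$ and $1-\zeta^{-1}$ with positive coefficients, we get $l(x-\zeta^jx)>0$.
\end{proof}

\begin{notation}
For arbitrary $\Gamma$, let $W$ be the subgroup generated by its reflections. The primitive vectors $\alpha\in N$ negated by a reflection $r_\alpha\in\Gamma$ form a $\Gamma$-stable root system in the sense of \cite[Chapter 1]{Hum}. Let $\Delta$ be a simple system and $\Omega$ its stabilizer in $\Gamma$, so that $\Gamma=W\rtimes\Omega$. The group $\Omega$ contains no reflection. By averaging, it fixes a point of the open chamber, and it is the stabilizer of that point. For $I\subseteq\Delta$, we denote by $W_I$ the group generated by the $r_\alpha$, $\alpha\in I$. A vector $x$ is $I$-dominant if $(\alpha,x)\geqslant0$ for all $\alpha\in I$, and dominant if it is $\Delta$-dominant.
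\end{notation}

\begin{defi}
An involution $s\in\Gamma$ is \emph{elementary} if $1$ and $s$ are the only elements of $\Gamma$ fixing $V^s$ pointwise. Every reflection is elementary.
\end{defi}

\begin{lemma}\label{structure}
The group $\Gamma$ is nearly Weyl if and only if $\Omega$ is generated by involutions $s_1,\dots,s_r$ $(r\geqslant0)$ whose eigenspaces $E_i=\ker(1+s_i)$ are pairwise orthogonal. In that case the $s_i$ are elementary, and each $\alpha\in\Delta$ is moved by at most one of them.
\end{lemma}
\begin{proof}
If $\Gamma=\prod\Gamma_i$ is nearly Weyl, every reflection lies in one factor. So $\Omega$ is a product of subgroups of order at most $2$ of the $\Gamma_i$, and has the stated form.

Conversely, assume that $\Omega$ has this form. An element fixing $V^{s_i}$ pointwise lies in $\Omega$ and is trivial on $E_j$ for $j\neq i$, so $s_i$ is elementary. Let $\alpha\in\Delta$ be moved by $s_i$ and let $j\ne i$. Then $s_j$ fixes $\alpha-s_i\alpha\in E_i$ and permutes the independent set $\Delta$, so it fixes $\alpha$.

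Let $\Delta_i$ be the union of the connected components of $\Delta$ in which $s_i$ moves a root. A component contained in $\Delta_i\cap\Delta_j$, $i\neq j$, would contain a root fixed by $s_i$ and a root fixed by $s_j$. It would thus carry two distinct commuting involutions. This is impossible, because the automorphism group of a connected Coxeter diagram of finite type is trivial, $\Z/2\Z$ or $S_3$. Hence the spaces $V_i=E_i+\Q\Delta_i$ are pairwise orthogonal, and $\Gamma_i=W_{\Delta_i}\rtimes\langle s_i\rangle$ acts trivially on $V_i^\perp$. The remaining simple roots lie in $V_0=(\sum V_i)^\perp$ and define a reflection group $\Gamma_0$. This gives the required decomposition.
\end{proof}

\begin{prop}\label{weyl}
Let $\Gamma$ be nearly Weyl. A configuration $A$ has a center if and only if it is $s$-separated for every elementary involution $s$.
\end{prop}
\begin{proof}
The condition is necessary by Lemma \ref{farkas}. Assume that it holds.

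\emph{Step 1: reflections.} Put $z=\sum_{a\in A}\rho(a)$. Choose $\Delta$ so that $z$ is dominant, and let $J=\Delta\cap z^\perp$. If $\alpha\in J$, then $r_\alpha$ fixes $z$, so $r_\alpha A=A$. If $\alpha\in\Delta\setminus J$, then $r_\alpha A\neq A$. The vector given by Lemma \ref{farkas} for $r_\alpha$ is then positive on $z$, so it is a positive multiple of $\alpha$. Thus
\begin{equation}\label{e1}
W_JA=A,\qquad (\alpha,\rho(a))\geqslant0\quad\text{for all }\alpha\in\Delta\setminus J,\ a\in A.
\end{equation}
It follows that $A=W_JA^+$, where $A^+$ is the set of $a\in A$ with $\rho(a)$ dominant. Moreover, if $a\in A$, a reflection fixing $\rho(a)$ sends $a$ into $A$. As $W_{\rho(a)}$ is generated by reflections,
\begin{equation}\label{e2}
W_{\rho(a)}\,a\subseteq A\quad\text{for all }a\in A.
\end{equation}

\emph{Step 2: the other involutions.} Let $s$ be one of the $s_i$ of Lemma \ref{structure}. Extend $\rho$ to the $\langle s\rangle$-set $\cA\sqcup\Delta$ by $\rho(\alpha)=-\alpha$. We claim that $A^+\sqcup J$ is $s$-separated. Consider an $s$-fixed vector
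$$x=y-\sum_{\alpha\in J}\mu_\alpha\alpha,\qquad y=\sum_{a\in A^+}\lambda_a\rho(a),\qquad\lambda_a,\mu_\alpha\geqslant0,$$
and put $\mu_\alpha=0$ for $\alpha\notin J$. Subtracting $\min(\mu_\alpha,\mu_{s\alpha})$ from each $\mu_\alpha$ keeps $x$ in $V^s$, and only affects roots with $s\alpha\in J$. We may thus assume that the support $I$ of $\mu$ is disjoint from $sI$. For $\beta\in\Delta\setminus I$ we have $(\beta,x)\geqslant(\beta,y)\geqslant0$. For $\beta\in I$ we then have $(\beta,x)=(s\beta,x)\geqslant0$. So $x$ is dominant.

Let $m$ be given by Lemma \ref{farkas} for $A$ and $s$, and let $m'$ be the $I$-dominant $W_I$-conjugate of $-m$. Since $m'+m$ is a nonnegative combination of $I$,
$$0=(-m,x)\leqslant(m',x)=(m',y)-\sum_{\alpha\in I}\mu_\alpha(m',\alpha).$$
Here $(m',y)\leqslant0$ because $W_IA=A$. So all the terms on the right vanish. Hence $m'$ is $W_I$-fixed, $m'=-m$, and $(m,y)=0$. The set
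$$A_0=A\cap sA=\{a\in A:\ (m,\rho(a))=0\}$$
is therefore $W_I$-stable and contains the support of $\lambda$. Since $s$ preserves dominance, $\lambda_a>0$ implies $sa\in A^+$.

It remains to see that $sI\subseteq J$. Let $R$ be the span of $\rho(A_0)$, and $u=\sum_{\alpha\in I\cap R^\perp}\mu_\alpha\alpha$. Being $W_I$-stable, $R$ contains $I\setminus R^\perp$, and hence $x+u$. Thus $0\leqslant(u,x)=-(u,u)$, so $I\cap R^\perp$ is empty. Let $\alpha\in I$. As $A_0$ is $r_\alpha$-stable, there is $a\in A_0$ with $(\alpha,\rho(a))<0$. Then $(s\alpha,\rho(sa))<0$, and $s\alpha\in J$ by \eqref{e1}. This proves the claim.

\emph{Step 3: the center.} By Lemma \ref{farkas}, there are $m_i\in E_i$ such that:
\begin{itemize}
\item $(m_i,\rho(a))\geqslant0$ for $a\in A^+$, with equality if and only if $s_ia\in A^+$;
\item $(m_i,\alpha)\leqslant0$ for $\alpha\in J$, with equality if and only if $s_i\alpha\in J$.
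\end{itemize}
Put $l_1=\sum m_i$. If $\alpha\in\Delta$ is $\Omega$-fixed, then $(l_1,\alpha)=0$. Otherwise $\Omega\alpha=\{\alpha,s_i\alpha\}$ for a unique $i$, and $(l_1,\alpha)=(m_i,\alpha)=-(l_1,s_i\alpha)$. Define an $\Omega$-fixed vector $l_0\in\Q\Delta$ by $(l_0,\alpha)=|(l_1,\alpha)|$ if $\Omega\alpha$ meets $J$, and $(l_0,\alpha)=|(l_1,\alpha)|+1$ otherwise. Then $l=l_0+l_1$ is dominant, and $\Delta\cap l^\perp=J$.

We check that $l$ is a center. As $l$ is $W_J$-fixed, it is enough to consider $a\in A^+$. Write $\si=w\tau$, where $w\in W$ and $\tau=\prod_{i\in P}s_i$. Since $l$ and $\tau\rho(a)$ are dominant,
$$(l,\si\rho(a))\leqslant(l,\tau\rho(a))=(l,\rho(a))-2\sum_{i\in P}(m_i,\rho(a))\leqslant(l,\rho(a)).$$
This proves the inequality for all elements of $A$. If $\si a\in A$, applying it to $\si a$ and $\si^{-1}$ gives equality.

Conversely, assume equality. Then $(m_i,\rho(a))=0$ for $i\in P$. As $s_j$ fixes $m_i$ for $j\ne i$, applying the $s_i$ one after the other shows that $b=\tau a$ lies in $A^+$. Moreover $w\rho(b)$ maximizes $(l,\cdot)$ on $W\rho(b)$. Choose $w'\in W_J$ such that $w'w\rho(b)$ is $J$-dominant. This vector is again a maximizer. It is dominant, since otherwise some $r_\alpha$ with $\alpha\in\Delta\setminus J$ would increase its product with $l$. So it equals $\rho(b)$. By \eqref{e2} we have $w'wb\in A$, and by \eqref{e1} we have $\si a=wb\in A$.
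\end{proof}

\subsection{Cones without a center}\label{negative}

\begin{defi}
Let $U$ be a rational vector space and $H\subseteq GL(U)$ a finite group. A pair $(a,b)$ of independent vectors of $U_\R$ is \emph{free} if the cone that it spans meets its image under each $\si\in H\setminus\{1\}$ only at $0$. It is \emph{bad} if it is free and $0$ lies in the convex hull of the vectors $a-\si a$ and $b-\si b$, $\si\in H\setminus\{1\}$.
\end{defi}

If a pair in $N$ is bad for $\Gamma$, the conjugates of $\Cone(a,b)$ generate a $\Gamma$-stable fan, and $\{a,b\}$ has no center. Being free is an open condition. If $v\ne0$, a pair which is free for $H_v$ and close enough to $(v,v)$ is free for $H$, because the other elements of $H$ move the ray through $v$. Such a pair is thus bad for $H$ if it is bad for $H_v$.

\begin{lemma}\label{pairs}
Assume that $H$ contains no reflection, that $\dim U\geqslant3$, and that the $\Q[H]$-module $U$ is generated by one vector. Then there is a nonempty open set of bad pairs. If $v\in U^H$ is nonzero, this set can be taken in any neighborhood of $(v,v)$.
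\end{lemma}
\begin{proof}
Write $U=U^H\oplus U_1$ as a module. We have $\dim U^H\leqslant1$. Consider the following property of a pair $(a,b)$:
\begin{center}
$(*)$\quad the vectors $a-\si a$ and $b-\si b$, $\si\in H$, span $U_{1,\R}$ as a convex cone.
\end{center}
It is open, and a free pair satisfying it is bad. It holds if $a$ generates the module $U_\R$ and $a+b$ is $H$-fixed, for then the vectors $a-\si a=-(b-\si b)$ span $U_{1,\R}$ linearly.

\emph{Case 1: $\dim U\geqslant4$, or $H$ has exponent $2$.} We show that free pairs are dense. If $\si$ is an involution and the cone contains $x\ne0$ and $\si x$, it contains the nonzero fixed vector $x+\si x$. But $U^\si$ has codimension at least $2$, so a general plane contains no such vector. If $\si$ has order at least $3$, it acts on some real plane $P$ without real eigenvalue, and it preserves a plane $P'$ with $P\cap P'=0$. Then $a,b,\si a,\si b$ are independent for some pair, and hence for a general pair. Indeed, if $\si$ is not scalar on $P'$, take $a\in P\setminus\{0\}$ and $b\in P'$ not an eigenvector. If it is scalar on $P'$, take a basis of the graph of an isomorphism $P\to P'$.

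Now let $a$ be a generator of $U$ whose projection to $U^H$ is $v$, where $v=0$ if $U^H=0$. The free pairs near $(a,2v-a)$ are bad. Multiplying the $U_1$-components by a small positive number commutes with $H$ and brings these pairs close to $(v,v)$.

\emph{Case 2: $\dim U=3$, and $H$ contains a rotation of order at least $3$.} Let $v$ span its axis, which contains $U^H$. The group $H_v$ is a cyclic group of rotations, of order $n\geqslant3$. Write $U_\R=\C\oplus\R$, with $v=(0,1)$ and $H_v$ acting on $\C$ by the $n$-th roots of unity. Since $n>2$, we can choose
$$-\pi/n<\theta_0<0<\theta_1<\pi/2\quad\text{with}\quad\theta_1-\theta_0>2\pi/n.$$
Put $a=(\varepsilon+i\varepsilon\tan\theta_0,1)$ and $b=(\varepsilon+i\varepsilon\tan\theta_1,1)$, with $\varepsilon>0$. If the first coordinates of two distinct points of $[a,b]$ have the same modulus, their arguments are $\pm\theta$ with $0<\theta<\pi/n$. So $(a,b)$ is free for $H_v$. A nonzero vector of $\C$ pairing nonnegatively with all the $a-\si a$ and $b-\si b$, $\si\in H_v$, would have its argument within $\pi/n$ of both $\theta_0$ and $\theta_1$. This is impossible, so $(*)$ holds for $H_v$. For small $\varepsilon$, all pairs near $(a,b)$ are bad for $H$.

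\emph{Case 3: neither of the above.} Then $\dim U=3$, the rotations in $H$ form a group of exponent $2$, and some $\si\in H$ has order at least $3$. In suitable coordinates on $U_\R=\C\oplus\R$ we have $\si(z,t)=(iz,-t)$. A rotation $\tau\in H\setminus\{1,\si^2\}$ would commute with $\si^2$, so it would be a half-turn with axis in $\C$, and $\si\tau$ would be a reflection. Hence $H=\langle\si\rangle$ and $U^H=0$.

The vectors $c(\theta)=(e^{i\theta},\cos\theta)$ lie in a plane. Put $a=c(-\pi/3)$ and $b=c(2\pi/3-\varepsilon)$. If $\si c(\theta)$ is a positive multiple of $c(\theta')$, then $\theta'\equiv\theta+\pi/2$ and $\tan\theta=1$. This has no solution with $\theta,\theta'\in[-\pi/3,2\pi/3)$. For $\si^2$ we would need $\theta'\equiv\theta+\pi$, which has none either. So $(a,b)$ is free. Since $a$ generates $U_\R$ and $b$ tends to $-a$, property $(*)$ holds for small $\varepsilon>0$.
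\end{proof}

The torus of Huruguen's example (\cite[Theorem 1.31]{Hu}) falls under Case 2, with $n=3$.

\begin{prop}\label{bad}
Assume that $\Gamma$ is neither cyclotomic nor nearly Weyl. Every $\Gamma$-stable convex cone $\cV\subseteq V$ with nonempty interior contains a bad pair which is part of a basis of $N$.
\end{prop}
\begin{proof}
Let $s_1,\dots,s_r$ be all the involutions $s\in\Omega$ such that $\ker(1+s)$ is the isotypic component in $V$ of a character $\Omega\to\{\pm1\}$. Denote these components and characters by $E_i$ and $\chi_i$. Then $\Omega=H\times\langle s_1,\dots,s_r\rangle$, where $H=\bigcap\ker\chi_i$. By Lemma \ref{structure}, $H$ is nontrivial. Let $V'$ be the orthogonal complement of $V^\Omega\oplus\bigoplus E_i$. The $s_i$ act trivially on $V'$, so $V^H=V^\Omega\oplus\bigoplus E_i$. The pointwise stabilizer of this space in $\Gamma$ lies in $\Omega$, and so equals $H$.

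Choose an $H$-submodule $U_1\subseteq V'$ in which the multiplicity of each simple module is the smaller of its multiplicities in $V'$ and in $\Q[H]$. It is faithful and generated by one vector, and $U_1^H=0$.

No $h\in H$ acts on $U_1$ as a reflection. Otherwise $h$ acts as a reflection on a simple module $S$ occurring once in $U_1$, and trivially on the other simple modules occurring in $V'$. As $h$ is not a reflection of $V$, the module $S$ occurs at least twice in $V'$, hence only once in $\Q[H]$. The division algebra $\operatorname{End}_H(S)$ preserves the line $(1-h)S$, so it is $\Q$. The multiplicity of $S$ in $\Q[H]$ is then $\dim S$, whence $\dim S=1$. It follows that $h$ is one of the $s_i$, which is absurd. In particular $\dim U_1\geqslant2$.

Assume $V^H\neq0$. By averaging, $V^H$ meets $\Int(\cV)$. A general $v$ in this intersection is nonzero and has $\Gamma_v=H$. The module $U=U_1\oplus\Q v$ is still a quotient of $\Q[H]$. Lemma \ref{pairs} gives an open set of pairs in $U_\R$ near $(v,v)$ which are bad for $H$, and hence for $\Gamma$.

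Assume $V^H=0$. Then $V^\Omega=0$, so that $W=1$ and $\Gamma=H$. Averaging gives $0\in\Int(\cV)$, so $\cV=V$. If $\dim U_1=2$, then $H$ is a group of rotations of $U_1$, of order $3$, $4$ or $6$, and $V$ is a multiple of $U_1$. Then $\Gamma$ is cyclotomic, which is excluded. So Lemma \ref{pairs} applies to $U=U_1$.

In both cases there are nonempty open cones $O_1,O_2$ of $U$, contained in $\cV$, such that $O_1\times O_2$ consists of bad pairs. Let $N'=N\cap U$. Take $a\in O_1$ primitive in $N'$, and $b_0\in O_2\cap N'$. The lattice $N'/\Z a$ has rank at least $2$. Choose a basis of it such that the image of $b_0$ is a multiple of the first vector, and lift the second vector to $e\in N'$. For a large integer $q$, the vector $b=qb_0+e$ lies in $O_2$, and it is primitive modulo $a$.
\end{proof}

\subsection{The classification and its applications}

We can now answer Question \ref{q}.

\begin{thm}\label{toric}
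Let $T$ be a torus over an arbitrary field $k$. The following are equivalent:
\begin{enumerate}[(a)]
\item Every toric variety under $T_K$ with $\Gamma$-stable fan has a $k$-form.
\item Every smooth complete toric variety under $T_K$ with $\Gamma$-stable fan has a $k$-form.
\item The group $\Gamma\subseteq GL(V)$ is cyclotomic or nearly Weyl.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $(c)$. Let $\cC$ be a cone of a stable fan and $A$ its set of primitive generators. If an involution $s$ fixes $x\in\cC$, it preserves the face having $x$ in its relative interior. So $A$ is $s$-separated. Also, for $a\in A$ and $\si\in\Gamma$, we have $\si a\in\cC$ if and only if $\si a\in A$. By Proposition \ref{weyl} or Proposition \ref{cyclo}, $A$ has a center. Theorem \ref{hur} gives $(a)$, and $(a)$ implies $(b)$.

If $(c)$ fails, Proposition \ref{bad} gives a smooth stable fan $\cE$ violating $(ii)$. By \cite{Su} it is a subfan of a complete fan. The common refinement of the conjugates of the latter is complete and stable, and still contains $\cE$. Resolve the corresponding complex toric variety, equivariantly under $(N\otimes\C^*)\rtimes\Gamma$ and without changing its smooth locus (\cite[Chapter 3]{Ko}). We get a smooth complete stable fan containing $\cE$, so $(b)$ fails.
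\end{proof}

Let us say that $T$ is \emph{effective} if these conditions hold. By Theorem \ref{hur}, the toric varieties under an effective torus are classified by pairs consisting of a stable fan and a class in $H^1(k,T)$.

\begin{cor}
\begin{enumerate}
\item A torus of dimension $3$ is effective if and only if $[\Gamma:W]\leqslant2$.
\item If $\Gamma$ is cyclic, for instance if $k$ is finite, then $T$ is effective if and only if $|\Gamma|\leqslant2$ or $\Gamma$ is cyclotomic.
\item Let $L|k$ be a separable field extension of degree $n$. Then $R_{L|k}(\mathbb G_m)$ is effective if and only if the permutation group $\Gamma$ is $S_n$ or $S_{n/2}\wr S_2$.
\end{enumerate}
\end{cor}
\begin{proof}
Cyclotomic groups occur only in even dimension, and the $E_i$ of Lemma \ref{structure} have dimension at least $2$. This gives the first point. The second holds because a nearly Weyl group is generated by involutions.

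In the third, $V=\Q^n$ has nonzero fixed vectors, and the reflections are the transpositions. So $W=(S_d)^{n/d}$ for some $d$, and $\Omega$ permutes the $n/d$ blocks faithfully and transitively. If $\Gamma$ is nearly Weyl, then $V^W$ is the regular representation of $\Omega\simeq(\Z/2\Z)^r$. Only $r$ nontrivial characters of $\Omega$ occur in $V$, so $2^r-1\leqslant r$ and there are at most two blocks. The converse is clear.
\end{proof}

\section{Descent of spherical embeddings over a perfect field}\label{sph}

Let $k$ be a perfect field, $G$ a connected reductive group over $k$, and $X_0$ a spherical homogeneous space under $G$. A $k$-form of an embedding of $X_{0,\kb}$ is an embedding of $X_0$ which gives it back over $\kb$. In \cite{Hu}, $X_0$ has a rational base point. We never use this point, and Theorem \ref{hur2} holds without it (see \cite{MT}).

\subsection{Recollections on spherical embeddings}

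We refer to \cite{Kn} for the Luna--Vust theory. Fix a Borel subgroup $B$ of $G_{\kb}$.

\begin{notation}
We denote by:
\begin{itemize}
\item $\cX$ the lattice of weights of $B$-eigenfunctions in $\kb(X_0)$, $N$ its dual, and $V=N\otimes\Q$;
\item $f_\chi$ an eigenfunction of weight $\chi$, and $\rho(D)\in N$ the map $\chi\mapsto\nu_D(f_\chi)$, for a prime divisor $D$ of an embedding;
\item $\cD$ the set of colors, that is, of $B$-stable prime divisors of $X_{0,\kb}$;
\item $\cV\subseteq V$ the cone of $G$-invariant valuations, which is polyhedral with nonempty interior;
\item $\Sigma$ the set of spherical roots: the primitive $\gamma\in\cX$ which are nonpositive on $\cV$ and vanish on one of its facets.
\end{itemize}
\end{notation}

Let $\omega$ be an orbit of an embedding $X$ of $X_{0,\kb}$, and $\cD_\omega$ the set of $B$-stable prime divisors of $X$ containing it. Its colored cone is $(\cC_\omega,\cF_\omega)=(\Cone\rho(\cD_\omega),\cD_\omega\cap\cD)$. The $G$-stable elements of $\cD_\omega$ correspond to the extremal rays of $\cC_\omega$ which do not meet $\rho(\cF_\omega)$. The complement $X_{\omega,B}$ of the $B$-stable prime divisors not in $\cD_\omega$ is affine. Embeddings are classified by their colored fans. Such a fan contains the faces of its cones whose relative interior meets $\cV$, and a point of $\cV$ lies in the relative interior of at most one of its colored cones.

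The group $\Gal(\kb|k)$ acts on all these data (\cite[Section 2.2]{Hu}).

\begin{thm}[{\cite[Theorems 2.23 and 2.26]{Hu}}]\label{hur2}
An embedding $X$ of $X_{0,\kb}$ has a $k$-form if and only if $(i)$ its colored fan is Galois-stable, and $(ii)$ the conjugates of each colored cone define a quasi-projective open subset of $X$.
\end{thm}

The next statement is a variant of Brion's ampleness criterion (\cite{Br1}). Unlike \cite[Proposition 2.10]{Hu}, it also requires strict inequalities at colors lying outside $\cV$. This matters when two colors have the same image, so we include a proof.

\begin{prop}\label{qp}
Let $\omega_1,\dots,\omega_r$ be the closed orbits of $X$, possibly with repetitions. Then $X$ is quasi-projective if and only if there are linear forms $l_1,\dots,l_r$ on $V$ such that $l_i(\rho(D))\geqslant l_j(\rho(D))$ for all $i,j$ and $D\in\cD_{\omega_i}$, with equality if and only if $D\in\cD_{\omega_j}$.
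\end{prop}
\begin{proof}
Put $Z_i=X\setminus X_{\omega_i,B}$. Given the $l_i$, we may assume that they lie in $\cX$. For a $B$-stable prime divisor $D$, let $n_D$ be $\max_jl_j(\rho(D))$ if $D$ contains some $\omega_i$, and this maximum plus $1$ otherwise. Put $\delta=\sum n_DD$. Then $\delta-\divi(f_{l_i})$ is effective with support $Z_i$. A connected linear group acts trivially on the divisor class group, so the $G$-translates of these divisors are linearly equivalent to $\delta$. Their complements are affine and cover $X$. Hence $\delta$ is Cartier and ample.

Conversely, let $\delta=\sum n_DD$ be an ample Cartier divisor, which we may take $B$-stable. After replacing $\delta$ by a multiple, there is for each $i$ a function $f$ such that $\divi(f)+\delta$ is effective, contains $Z_i$, and does not contain $\omega_i$. This $f$ is regular on the open $B$-orbit. Let $\nu_0$ be a $G$-invariant valuation with center $\overline{\omega_i}$. By \cite[Corollary 1.7]{Kn}, there are $q\geqslant1$ and $\chi\in\cX$ such that $\nu_0(f_\chi)=q\nu_0(f)$, and $\nu(f_\chi)\geqslant q\nu(f)$ whenever $\nu$ is $G$-invariant or comes from a color. Thus the $B$-stable divisor $\divi(f_\chi)+q\delta$ is effective, contains $Z_i$, and does not contain $\omega_i$. Put $l_i=-\chi/q$. Then $l_i(\rho(D))\leqslant n_D$ for all $D$, with equality if and only if $D\in\cD_{\omega_i}$. The result follows.
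\end{proof}

\subsection{The classification}

\begin{notation}
From now on, $\Gamma$ is the image of $\Gal(\kb|k)$ in $GL(N)$, and $K$ is the fixed field of the kernel. Let $\cD_K$ be the set of $\Gal(\kb|K)$-orbits in $\cD$. It is a $\Gamma$-set, and $\rho$ induces an equivariant map $\cD_K\to N$.
\end{notation}

Let $X$ have a Galois-stable colored fan. Distinct colored cones of a fan have distinct underlying cones, so $\Gal(\kb|K)$ fixes each of them. Let $\cA$ be the $\Gamma$-set of $\Gal(\kb|K)$-orbits of $B$-stable prime divisors of $X$. It contains $\cD_K$, and $\rho(\cA\setminus\cD_K)\subseteq\cV$. Each $\cD_\omega$ defines a configuration $A_\omega\subseteq\cA$.

\begin{lemma}\label{dictionary}
Let $X$ have a Galois-stable colored fan.
\begin{enumerate}
\item $X$ has a $k$-form if and only if every $A_\omega$ has a center.
\item Let $x=\sum_{a\in A_\omega}\lambda_a\rho(a)$ with $\lambda_a\geqslant0$, and let $\si\in\Gamma$. If $x\in\cV$ and $\si x\in\cC_\omega$, then $\si a\in A_\omega$ whenever $\lambda_a>0$.
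\end{enumerate}
\end{lemma}
\begin{proof}
The first point combines Theorem \ref{hur2}, Proposition \ref{qp} and Lemma \ref{average}. For the second, the faces of $\cC_\omega$ having $x$ and $\si x$ in their relative interiors correspond to orbits $\omega'$ and $\omega''$. Since the fan is stable, $\si\omega'=\omega''$. If $\lambda_a>0$, then $\rho(a)\in\cC_{\omega'}$, so $a\in A_{\omega'}$ and $\si a\in A_{\omega''}\subseteq A_\omega$.
\end{proof}

For an involution $s\in\Gamma$, consider the following condition, which depends only on $X_0$:
\begin{itemize}
\item[$(\mathrm C_s)$] For every $F\subseteq\cD_K$ with $F\cap sF=\emptyset$ and $|F|\leqslant\rk(1-s)$,
$$\big(\cV+\Cone\rho(F)\big)\cap V^s\subseteq\cV.$$
\end{itemize}

\begin{prop}\label{suff}
If $(\mathrm C_s)$ holds and $X$ has a Galois-stable colored fan, then every $A_\omega$ is $s$-separated.
\end{prop}
\begin{proof}
Put $A=A_\omega$ and $d=\rk(1-s)$. Suppose that some $a_0\in A$ with $sa_0\notin A$ occurs in an $s$-fixed nonnegative combination $x=\sum\lambda_a\rho(a)$. We may take $\lambda$ on an extremal ray of the cone of nonnegative relations between the vectors $(1-s)\rho(a)$. Let $F$ be its support. Up to a scalar, $\lambda$ is then the only linear relation supported in $F$, so $|F|\leqslant d+1$. If $F$ contained both $a$ and $sa$, it would equal $\{a,sa\}$, which contradicts $a_0\in F$. So $F\cap sF=\emptyset$.

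By Lemma \ref{dictionary}, $x\notin\cV$. By $(\mathrm C_s)$, the set $F$ must consist of $d+1$ elements of $\cD_K$. The vectors $(1-s)\rho(a)$, $a\in F$, then span $(1-s)V$ as a convex cone. Take $z\in\Int(\cC_\omega)\cap\cV$. By Carath\'eodory's theorem, there is a nonnegative combination $y$ of at most $d$ of the $\rho(a)$, $a\in F$, such that $z+y$ is $s$-fixed. By $(\mathrm C_s)$ we have $z+y\in\cV$. But $z+y$ is a combination of all the $\rho(a)$, $a\in A$, with positive coefficients. Lemma \ref{dictionary} gives $sa_0\in A$, a contradiction.
\end{proof}

For the converse we need a colored cone whose conjugates under all of $\Gamma$, and not only under $s$, form a colored fan.

\begin{defi}
Let $s$ be an elementary involution. An \emph{obstruction} for $s$ consists of a facet $\cH$ of $\cV\cap V^s$ and a subset $F\subseteq\cD_K$, with $F\cap sF=\emptyset$ and $|F|\leqslant\rk(1-s)$, which is minimal for the following property: some $y\in\Cone\rho(F)$ satisfies $\gamma(y)>0$ for every $\gamma\in\Sigma$ vanishing on $\cH$.
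\end{defi}

\begin{prop}\label{nec}
Let $s$ be an elementary involution. If $(\mathrm C_s)$ fails, there is an obstruction for $s$. For any obstruction $(\cH,F)$, there is $v\in N\cap\cV$, with primitive image in $N/(N\cap\Q\rho(F))$, such that the conjugates of $(\Cone(v,\rho(F)),F)$ generate a Galois-stable colored fan whose embedding has no $k$-form.
\end{prop}
\begin{proof}
Fix a $\Gamma$-invariant $e\in\Int(\cV)$. It is interior to $\cV\cap V^s$ in $V^s$. For a facet $\cH$ of this cone we thus have $V^s=\Q\cH\oplus\Q e$. Let $\Sigma'$ be the nonempty set of spherical roots vanishing on $\cH$. They are negative at $e$, so their restrictions to $V^s$ are positive multiples of one linear form $t$.

Suppose that $x\in V^s\setminus\cV$ lies in $\cV+y$, where $y\in\Cone\rho(F)$ and $F$ is as in $(\mathrm C_s)$. Choose $\cH$ such that $t(x)>0$. Then $\gamma(y)\geqslant\gamma(x)>0$ for $\gamma\in\Sigma'$, and shrinking $F$ gives an obstruction.

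Now fix an obstruction, with $y=\sum_{D\in F} y_D\rho(D)$ scaled to lie in $N$. By minimality, all $y_D$ are positive. Let $\cV'\supseteq\cV$ be the cone on which all $\gamma\in\Sigma'$ are nonpositive. We have
\begin{equation}\label{e3}
\sum_{D\in F}c_D\rho(D)\in\cV'\quad\Longrightarrow\quad c_D\leqslant0\text{ for all }D\in F.
\end{equation}
Indeed, otherwise subtracting a positive multiple of this vector from $y$ would reduce its support. So the $\rho(D)$, $D\in F$, form a basis of their span $R$, and $\Cone\rho(F)\cap\cV'=0$. We choose a linear form $\varphi$ and a vector $w\in N$ as follows.
\begin{itemize}
\item If $R\cap V^s\neq0$, then $R+V^s\ne V$ because $|F|\leqslant\rk(1-s)$. Take a primitive $\varphi\in\cX$ vanishing on $R+V^s$, and $w$ with $\varphi(w)=1$.
\item If $R\cap V^s=0$, let $\varphi$ be the form on $R\oplus V^s$ which vanishes on $R$, is a positive multiple of $t$ on $V^s$, and maps $N\cap(R\oplus V^s)$ onto $\Z$. Take $w$ in this lattice with $\varphi(w)=1$.
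\end{itemize}
Let $u=w-py$, where the integer $p$ is so large that $\gamma(u)<0$ for all $\gamma\in\Sigma'$ and, in the second case, that the $R$-component of $u$ has negative coordinates. Take a general $v_0\in N\cap\Int(\cH)$. Its stabilizer fixes $\cH$ pointwise and fixes $e$, so it is $\{1,s\}$. (If $\cH=0$, then $v_0=0$ and $\Gamma=\{1,s\}$.) For a large integer $q$, put
$$v=u+qv_0,\qquad\cC=\Cone(v,\rho(F)).$$
The elements of $\Sigma\setminus\Sigma'$ are negative at $v_0$, so $v\in\Int(\cV)$. Since $\varphi(v)=1$ and $\varphi(R)=0$, the vector $v$ is primitive modulo $R$ and $\cC$ is simplicial. Hence $(\cC,F)$ is a colored cone.

We claim that $\cC\cap V^s$ is nonzero and meets $\cV$ only at $0$. In the first case, $\cC\cap V^s=\Cone\rho(F)\cap V^s$, which meets $\cV$ only at $0$. There is a nonzero $x\in R\cap V^s$ with $t(x)\geqslant0$, and \eqref{e3} applied to $-x$ gives $x\in\cC$. In the second case, $\cC\cap V^s$ is the ray spanned by the $V^s$-component of $v$, on which $t$ is positive. This proves the claim.

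Next we show that $\cC\cap\si\cC\cap\cV=0$ for $\si\ne1$. If $x$ lies in this set and $\si=s$, then $x+sx=0$ by the claim, so $x=0$. For the other $\si$, note that the polyhedron
$$Q=\big(u+\Cone\rho(F)\big)\cap\cV'$$
does not depend on $q$, and is bounded because $\Cone\rho(F)\cap\cV'=0$. Every nonzero point of $\cC\cap\cV$ is a positive multiple of a point of $v_0+q^{-1}Q$. Since $\si v_0\neq v_0$, the assertion holds for large $q$.

The conjugates of $(\cC,F)$ therefore generate a Galois-stable colored fan. The configuration $A$ of $(\cC,F)$ consists of $F$ and of the $G$-stable divisor attached to $v$, so $A\cap sA=\emptyset$. As $\cC\cap V^s\ne0$, it is not $s$-separated. By Lemmas \ref{farkas} and \ref{dictionary}, there is no $k$-form.
\end{proof}

\begin{thm}\label{spherical}
Let $X_0$ be a spherical homogeneous space over a perfect field $k$. The following are equivalent:
\begin{enumerate}[(a)]
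\item Every embedding of $X_{0,\kb}$ with Galois-stable colored fan has a $k$-form.
\item Every complete embedding of $X_{0,\kb}$ with Galois-stable colored fan has a $k$-form.
\item $\Gamma$ is cyclotomic or nearly Weyl, and $(\mathrm C_s)$ holds for every elementary involution $s$.
\end{enumerate}
Moreover, $(a)$ holds for embeddings without colors if and only if $\Gamma$ is cyclotomic or nearly Weyl.
\end{thm}
\begin{proof}
Let $X$ have a stable colored fan. If $\Gamma$ is cyclotomic, averaging gives $0\in\Int(\cV)$, so $\cV=V$ and the $\cC_\omega$ form an ordinary fan. By the second point of Lemma \ref{dictionary}, the form given by Proposition \ref{cyclo} is a center of $A_\omega$. Suppose that $\Gamma$ is nearly Weyl. Then $A_\omega$ is $s$-separated if $(\mathrm C_s)$ holds, by Proposition \ref{suff}. It is also $s$-separated if $X$ has no colors, by Lemma \ref{dictionary}, since then $\cC_\omega\subseteq\cV$. Proposition \ref{weyl} provides a center. This proves that the conditions are sufficient. They are necessary by Proposition \ref{bad}, which gives a fan without colors, and Proposition \ref{nec}.

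It remains to prove that $(b)$ implies $(a)$. Let $X$ have a stable colored fan. It is open in a complete embedding (\cite{Su}). The latter has finitely many Galois conjugates, each containing $X$. The normalization of the closure of the diagonal copy of $X$ in their product is a complete embedding containing $X$, with stable colored fan. If it satisfies $(ii)$, so does $X$.
\end{proof}

\subsection{Characteristic zero}

In this section $k$ has characteristic $0$. Let $S$ be the set of simple roots of $G_{\kb}$, on which the Galois group acts by diagram automorphisms. A root $\alpha\in S$ \emph{moves} a color if the minimal parabolic subgroup $P_\alpha$ does not stabilize it. Every color is moved by some root. Let $S^p$ be the set of simple roots moving no color; their coroots vanish on $\cX$. We say that $\gamma\in\Sigma$ is \emph{of type $\mathsf A$} if $\gamma=\alpha_1+\dots+\alpha_n$, where $\alpha_1,\dots,\alpha_n$ form a subdiagram of type $\mathsf A_n$, $n\geqslant1$.

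The set $\Sigma$ is linearly independent (\cite{Br2}). We also use the following facts, due to Luna, and the list of spherical roots (see \cite{Lu}, \cite[Chapter 1]{BL}, \cite[\S30]{Ti}). Coroots are restricted to $\cX$.
\begin{itemize}
\item A root $\alpha\in S\cap\Sigma$ moves exactly two colors. Their images have sum $\alpha^\vee$, and $\alpha$ takes the value $1$ on each. Such a color is moved only by elements of $S\cap\Sigma$, and a spherical root is positive on it only if it is a simple root moving it.
\item Any other $\alpha\in S\setminus S^p$ moves exactly one color. Its image is $\alpha^\vee/2$ if $2\alpha\in\Sigma$, and $\alpha^\vee$ otherwise. Two such roots move the same color if and only if they are orthogonal with sum in $\Sigma\cup2\Sigma$.
\item If $\gamma\in\Sigma$ is of type $\mathsf A$, then $\alpha_2,\dots,\alpha_{n-1}\in S^p$. Otherwise, either a single simple coroot is positive on $\gamma$, or $\gamma$ or $2\gamma$ is the sum of two orthogonal simple roots.
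\end{itemize}

\begin{lemma}\label{typeA}
A spherical root not of type $\mathsf A$ is positive on at most one color. A spherical root $\gamma$ of type $\mathsf A$ is positive on exactly two colors $D$ and $D'$, and takes the value $1$ on both. If $n\geqslant2$, they are moved only by $\alpha_1$ and only by $\alpha_n$ respectively, and their images are $\alpha_1^\vee$ and $\alpha_n^\vee$. A Galois conjugate $\gamma'\neq\gamma$ of $\gamma$ is neither positive on both nor negative on both.
\end{lemma}
\begin{proof}
The first assertion, and the second for $n=1$, follow at once from the facts above. Let $n\geqslant2$. The simple coroots positive on $\gamma$ are $\alpha_1^\vee$ and $\alpha_n^\vee$, with value $1$. The roots $\alpha_1,\alpha_n$ are not in $\Sigma$ by the first fact, and their doubles are not in $\Sigma$ by integrality. They move distinct colors, because they are adjacent if $n=2$, and $\alpha_2^\vee$ does not vanish on their sum if $n\geqslant3$. This gives the description of $D$ and $D'$.

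For every $n$, the weight $\gamma$ is a root of $G_{\kb}$ and $\rho(D)+\rho(D')=\gamma^\vee$. The positive roots $\gamma$ and $\gamma'$ are distinct and conjugate under a diagram automorphism, so $|\langle\gamma^\vee,\gamma'\rangle|\leqslant1$. As $\gamma'(\rho(D))$ and $\gamma'(\rho(D'))$ are integers, the last assertion follows.
\end{proof}

\begin{defi}
A \emph{critical pair} $(s,\gamma)$ consists of an elementary involution $s$ and a spherical root $\gamma$ of type $\mathsf A$ such that:
\begin{itemize}
\item the two colors of $\gamma$ are distinct in $\cD_K$, and $s$ fixes neither of them;
\item if $s$ is a reflection, then $s\gamma=\gamma$.
\end{itemize}
\end{defi}

\begin{prop}\label{critical}
If $(\mathrm C_s)$ fails for an elementary involution $s$, there is a critical pair. If there is a critical pair, some smooth embedding with Galois-stable colored fan has no $k$-form.
\end{prop}
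\begin{proof}
Let $F$ be as in $(\mathrm C_s)$, and suppose that $\gamma\in\Sigma$ is positive at a point of $(\cV+\Cone\rho(F))\cap V^s$. So is $s\gamma$. Hence $F$ contains an element $D$ on which $\gamma$ is positive, and an element $D''$ on which $s\gamma$ is positive. Then $\gamma$ is positive on $D'=sD''\notin F$. So $\gamma$ is of type $\mathsf A$, and $s$ fixes neither $D$ nor $D'$. If $s$ is a reflection, then $|F|=1$, so $s$ exchanges $D$ and $D'$, and $s\gamma=\gamma$ by Lemma \ref{typeA}. Thus $(s,\gamma)$ is critical.

Now let $(s,\gamma)$ be critical, with colors $D,D'$. Since $\Sigma$ is independent, $\cH=\cV\cap V^s\cap\ker\gamma$ is a facet of $\cV\cap V^s$, and $\gamma,s\gamma$ are the only spherical roots vanishing on it. If $s\gamma=\gamma$, put $F=\{D\}$. Otherwise put $F=\{D,sD'\}$. In the latter case, $s$ does not exchange $D$ and $D'$ by Lemma \ref{typeA}, so the four colors $D,D',sD,sD'$ are distinct. The values of $\gamma$ and $s\gamma$ on $\rho(D)$ and $\rho(sD')$ form the matrix
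$$\begin{pmatrix}1&c\\ b&1\end{pmatrix},\qquad b=(s\gamma)(\rho(D)),\quad c=(s\gamma)(\rho(D')),$$
where $b,c\leqslant0$ and $bc=0$ by the same lemma. In both cases $(\cH,F)$ is an obstruction, and $\rho(F)$ is part of a basis of $N$. Let $v$ and $X$ be given by Proposition \ref{nec}, and let $\omega$ be the orbit of $X$ attached to $(\Cone(v,\rho(F)),F)$. It remains to prove that $X_{\omega,B}$ is smooth. We extend the computation made for $SL_3/SL_2$ in \cite[Section 2.4]{Hu}.

Let $P$ be the common stabilizer of the colors outside $F$. By the local structure theorem (\cite[Theorem 2.11]{Hu}), $X_{\omega,B}\simeq R_u(P)\times Z$, where $Z$ is an affine variety under a Levi subgroup $L$ of $P$. The set $S_F$ of simple roots of $L$ consists of the $\alpha\in S$ moving no color outside $F$. The highest weight vectors of $\kb[Z]=\kb[X_{\omega,B}]^{R_u(P)}$ are the multiples of the $f_\chi$, where $\chi\in\cX$ is nonnegative on $\cC_\omega$. Complete $\rho(F)\cup\{v\}$ to a basis of $N$. Let $(\chi_E)_{E\in F},\chi_0,\chi_1,\dots,\chi_j$ be the dual basis, with $\chi_0$ dual to $v$.

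\emph{Suppose $n=1$.} A root $\beta\in S_F\setminus S^p$ would lie in $\Sigma$ and move the two colors $D$ and $sD'$. So $\beta,\gamma,s\gamma$ would be distinct simple roots, with $\langle\beta^\vee,\gamma\rangle=1+c$ and $\langle\beta^\vee,s\gamma\rangle=1+b$. One of these numbers is positive, which is absurd. So $S_F=S^p$, and all elements of $\cX$ are characters of $L$.

\emph{Suppose $n\geqslant2$.} A simple root outside the support of $\gamma$ and adjacent to it pairs negatively with $\gamma$, so it is not in $S^p$. If $s\gamma=\gamma$, then $S_F=S^p\cup\{\alpha_1\}$, and $\{\alpha_1,\dots,\alpha_{n-1}\}$ is a connected component of $S_F$.

If $s\gamma\ne\gamma$, lift $s$ to $\tilde s\in\Gal(\kb|k)$ and put $\alpha_i'=\tilde s\alpha_i$. Then $S_F=S^p\cup\{\alpha_1,\alpha_n'\}$. The element $\tilde s^2$ fixes $\gamma$ and $D$, hence every $\alpha_i$. The roots $\alpha_1,\alpha_n,\alpha_1',\alpha_n'$ are distinct and lie outside $S^p$. If the supports of $\gamma$ and $s\gamma$ met, the connected components $\{\alpha_2,\dots,\alpha_{n-1}\}$ and $\{\alpha'_2,\dots,\alpha'_{n-1}\}$ of $S^p$ would be nonempty and equal, giving $b,c<0$. So these supports are disjoint. An edge joining $\alpha_i$ to $\alpha'_{i'}$ yields an edge joining $\alpha'_i$ to $\alpha_{i'}$. As the Dynkin diagram has no cycle, this forces $i=i'$. It follows that $\{\alpha_1,\dots,\alpha_{n-1}\}$ and $\{\alpha'_n,\dots,\alpha'_2\}$ are distinct connected components of $S_F$.

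In all cases, $\chi_0,\dots,\chi_j$ are characters of $L$. For $E\in F$, let $M_E$ be the $L$-module generated by $f_{\chi_E}$. It is a line if $n=1$. If $n\geqslant2$, it is a standard $n$-dimensional module of the factor of type $\mathsf A_{n-1}$ found above, and distinct $E$ give distinct factors. The tensor products of symmetric powers of the $M_E$ are therefore simple. So the morphism of $L$-algebras
$$\bigotimes_{E\in F}\operatorname{Sym}(M_E)\otimes\kb[f_{\chi_0},f_{\chi_1}^{\pm1},\dots,f_{\chi_j}^{\pm1}]\longrightarrow\kb[Z]$$
is bijective on highest weight vectors. It is an isomorphism, and $Z\simeq\mathbb A^{n|F|+1}\times\mathbb G_m^j$.
\end{proof}

\begin{thm}\label{zero}
Let $X_0$ be a spherical homogeneous space over a field $k$ of characteristic $0$. The following are equivalent:
\begin{enumerate}[(a)]
\item Every embedding of $X_{0,\kb}$ with Galois-stable colored fan has a $k$-form.
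\item Every smooth complete embedding of $X_{0,\kb}$ with Galois-stable colored fan has a $k$-form.
\item $\Gamma$ is cyclotomic or nearly Weyl, and there is no critical pair.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{critical} and Theorem \ref{spherical}, $(c)$ implies $(a)$, which implies $(b)$. If $(c)$ fails, there is a smooth embedding $X$ with stable colored fan and no $k$-form. This follows from Proposition \ref{critical} or from Proposition \ref{bad}. In the latter case there are no colors, and the variety $Z$ of the local structure theorem is the toric variety of a smooth cone.

Complete $X$ as in the proof of Theorem \ref{spherical}, and apply functorial resolution of singularities (\cite[Chapter 3]{Ko}). This resolution is $G$-equivariant, commutes with Galois conjugation, and is an isomorphism over $X$. The result is a counterexample to $(b)$.
\end{proof}

\subsection{Applications}

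Let us say that $X_0$ is \emph{effective} if it satisfies the conditions of Theorem \ref{spherical}. A $k$-form of an embedding is unique when it exists, so this means that the embeddings of $X_0$ are classified by Galois-stable colored fans.

\begin{cor}
A horospherical homogeneous space over a perfect field is effective if and only if $\Gamma$ is cyclotomic or nearly Weyl. In characteristic $0$, the same holds for every spherical homogeneous space without spherical roots of type $\mathsf A$.
\end{cor}
\begin{proof}
In the first case $\cV=V$, so $(\mathrm C_s)$ always holds. In the second there is no critical pair.
\end{proof}

\begin{cor}
Let $k=\R$ and let $s$ be complex conjugation. If $s$ acts trivially on $V$, then $X_0$ is effective. If $s$ acts as a reflection, then $X_0$ is effective if and only if $s$ exchanges the two colors of no spherical root of type $\mathsf A$. Otherwise, $X_0$ is effective if and only if every spherical root of type $\mathsf A$ has a color fixed by $s$.
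\end{cor}
\begin{proof}
A group of order at most $2$ is nearly Weyl, and its involution, if any, is elementary. Apply Theorem \ref{zero} and Lemma \ref{typeA}.
\end{proof}

\begin{rem}
In Huruguen's example under $SU(2,1)$, complex conjugation is a reflection exchanging the two colors of the spherical root $\alpha_1+\alpha_2$ of $SL_3/SL_2$.
\end{rem}

\begin{cor}
Let $G_0$ be an absolutely almost simple group over a field of characteristic $0$, viewed as a homogeneous space under $G_0\times G_0$. Then $G_0$ is effective if and only if it is not of type ${}^3\mathsf D_4$.
\end{cor}
\begin{proof}
The spherical roots are sums of two orthogonal simple roots, so none is of type $\mathsf A$. The group $\Gamma$ is the image of the Galois group in the automorphism group of the Dynkin diagram of $G_0$, and $V$ is the permutation module on its vertices. If $|\Gamma|\leqslant2$, then $\Gamma$ is nearly Weyl. In type ${}^6\mathsf D_4$ it is generated by transpositions, which are reflections. In type ${}^3\mathsf D_4$ it has order $3$ and fixes a nonzero vector, so it is neither nearly Weyl nor cyclotomic.
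\end{proof}

\end{document}
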